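\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Orderings of arithmetic functions at consecutive shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand\Hh{\mathcal{H}}
\newcommand\Ll{\mathcal{L}}
\newcommand\Rr{\mathcal{R}}
\newcommand\Uu{\mathcal{U}}
\newcommand\Ee{\mathcal{E}}
\newcommand\Prob{\mathbf{Pr}}
\newcommand\E{\mathbf{E}}
\newcommand\M{\mathbf{M}}
\newcommand\one{\mathbf{1}}
\newcommand\rr{\mathbf{r}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
Let $f$ be one of $\phi,\sigma,\omega,\tau$. Pollack and Thompson showed that $f(p-1)$ has arbitrarily long increasing and decreasing runs as $p$ moves through the primes. We prove that for every $K$, a positive proportion of all primes begin a run of length $K$ of either prescribed kind, and that runs of length $\gg\log\log x$ occur below $x$. We also treat orderings that are not monotone. At least $K!^{1-o(1)}$ of the $K!$ orderings occur with positive upper density. With $p-a$ in place of $p-1$, all of them do, for all but $e^{O(K)}$ integers $a$.
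\end{abstract}

\maketitle

\section{Introduction}
Much is known about the factorization of a single shifted prime $p-1$, and very little about how it changes from one prime to the next. Pollack and Thompson \cite{PT} brought the sieve of Maynard and Tao \cite{May15} to bear on this problem. Let $f$ be Euler's function $\phi$, the sum of divisors $\sigma$, the number of distinct prime factors $\omega$, or the number of divisors $\tau$, and let $p_n$ be the $n$th prime. They proved that for each $K$ the system
\begin{equation}\label{eq:run}
f(p_n-1)<f(p_{n+1}-1)<\dots<f(p_{n+K-1}-1)
\end{equation}
has infinitely many solutions, as does the reversed system.

Their primes lie in translates of one fixed tuple, so by Brun's sieve the construction accounts for only $O_K(x/(\log x)^K)$ solutions with $p_n\le x$. It also keeps $K$ fixed, and it concerns only the two monotone orderings. We know of no later unconditional improvement. Assuming the Bateman--Horn conjecture, Garcia \cite{Garcia} has determined how often $\phi(p-1)<\phi(p+h-1)$ among prime pairs $p,p+h$ with $h$ fixed. More is known about the parallel problem for residue classes. Maynard \cite[Theorem 3.3]{May16} showed that a positive proportion of primes begin a string of $K$ consecutive congruent primes, and Lau \cite{Lau} gave lower bounds for the number of residue patterns that occur infinitely often.

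Our main result gives the true order of magnitude of the number of solutions to \eqref{eq:run} for each fixed $K$, and it allows $K$ to grow.

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Let $f\in\{\phi,\sigma,\omega,\tau\}$, let $x\ge3$, and let $2\le K\le c\log\log x$. Then \eqref{eq:run} has at least
\[ \pi(x)\exp(-e^{CK}) \]
solutions with $p_{n+K-1}\le x$. The same is true of the reversed system.
\end{thm}

In particular, there are monotone runs of length $\gg\log\log x$ below $x$. By comparison, the longest run of consecutive \emph{integers} up to $x$ on which $\phi$ is monotone has length only $(1+o(1))\log_3x/\log_6x$ \cite{PPT}.

The proof orders all four functions at once. For positive integers $m,m'$, write $m\lhd m'$ if
\[ \phi(m)>\phi(m'),\qquad \sigma(m)<\sigma(m'),\qquad \omega(m)<\omega(m'),\qquad \tau(m)<\tau(m'). \]
Let $a\ne0$ be an integer and $\alpha$ a permutation of $\{1,\dots,K\}$. Let $\pi_a(x;\alpha)$ count the strings $P_1<\dots<P_K$ of consecutive primes in $(|a|,x]$ such that
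\[ P_i-a\lhd P_j-a\quad\text{whenever}\quad \alpha(i)<\alpha(j). \]
The \emph{lower} and \emph{upper density of $\alpha$ at the shift $a$} are the $\liminf$ and $\limsup$ of $\pi_a(x;\alpha)/\pi(x)$.

\begin{question}
Does every permutation have positive lower density at the shift $1$?
\end{question}

The difficulty is that the sieve does not say which members of a tuple are prime. A monotone ordering passes to every subset of the tuple, while other orderings do not. We cannot answer the Question in full, but we prove the next two theorems.

\begin{thm}\label{thm:many}
Let $K\ge3$. At the shift $1$, the following hold.
\begin{enumerate}
\item[(i)] The two monotone permutations and the four permutations
\[ (1,K,\dots,3,2),\quad (K,1,2,\dots,K-1),\quad (K-1,\dots,2,1,K),\quad (2,3,\dots,K,1) \]
have positive lower density. Thus the answer to the Question is yes for $K=3$.
\item[(ii)] At least $K!/(C\log K)^K$ permutations of $\{1,\dots,K\}$ have positive upper density, where $C$ is an absolute constant.
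\end{enumerate}
\end{thm}

\begin{thm}\label{thm:shifts}
There is an absolute constant $C$ such that, for each $K\ge2$ and all nonzero integers $a$ with at most $C^K$ exceptions, every permutation of $\{1,\dots,K\}$ has positive upper density at the shift $a$.
\end{thm}

For $K\ge4$ we do not know whether $1$ is among the exceptions. In the last section we show that arguments like ours cannot exclude this in general. There is a well-distributed set containing half of the primes for which all three theorems hold, but along which a certain ordering never occurs.

\subsection*{Notation}
The letters $p$ and $q$ are reserved for primes. We put $[k]=\{1,\dots,k\}$, write $\one$ for an indicator function, and let $\log_j$ denote the $j$th iterate of the logarithm. Implied constants are absolute unless a subscript indicates otherwise.

\section{Preliminaries}

\subsection{A variant of the Maynard--Tao theorem}
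All three theorems come from the following proposition. It lets us prescribe an ordering of $k$ positions for each of finitely many shifts. The primes occupy a set $S$ of positions that we cannot choose, but \eqref{eq:spread} forces $S$ to be spread out.

\begin{prop}\label{prop:main}
There are absolute constants $c_1\in(0,1]$ and $C_1$ with the following property. Let $A$ be a finite nonempty set of nonzero integers, and let $T_0(A)$ be sufficiently large in terms of $A$. Suppose that
\[ k\ge3,\qquad T\ge\max\{k,T_0(A)\},\qquad x\ge\exp(T^{500}). \]
For each $a\in A$ let $\gamma_a$ be a permutation of $[k]$, and let $\beta_{ij}\ge0$ for $1\le i<j\le k$. Then there is a set $S=\{s_1<\dots<s_M\}\subset[k]$ with
\begin{equation}\label{eq:spread}
M\ge c_1\log k,\qquad \sum_{\substack{i<j\\ i,j\in S}}\beta_{ij}\le C_1\Big(\frac{\log k}{k}\Big)^2\sum_{i<j}\beta_{ij},
\end{equation}
for which at least $\pi(x)\exp(-T^{30})$ strings $P_1<\dots<P_M$ of consecutive primes in $[x/4,x]$ satisfy
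\[ P_i-a\lhd P_j-a\quad\text{whenever $a\in A$ and $\gamma_a(s_i)<\gamma_a(s_j)$.} \]
\end{prop}

Several ideas in the proof are borrowed. From \cite{PT} we take the view of the sieve weights as a probability measure, and the device of planting prime factors in the shifted numbers. Summing over tuples, and removing the weights by passing to integers free of small prime factors, follows Maynard \cite{May16} and Goldston--Pintz--Y{\i}ld{\i}r{\i}m \cite{GPY}. The use of an upper bound for prime pairs to spread the primes out is due to Banks--Freiberg--Maynard \cite{BFM}, and Lau \cite{Lau} developed it to count residue patterns.

For $\omega$ and $\tau$, planting would require an unbounded number of specified primes, which confines the construction to a set of density zero. Instead, we condition on the number of prime factors being a prescribed number of standard deviations above its mean. For fixed $k$, this event has probability bounded away from zero.

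Until the end of \S\ref{sec:proof}, the set $A$ is fixed and $T$ is large in terms of $A$. The notation $o(1)$ refers to $T\to\infty$, uniformly in everything but $A$. Put $N=\lfloor x/3\rfloor$ and $\Ll=\log N$, so that $T^{400}\le\Ll$, and set
\begin{gather*}
y=T^{25},\qquad z_1=\exp(\Ll^{1/5}),\qquad z=\exp(\Ll^{3/5}),\qquad z_2=N^{1/T^3},\\
R=N^{1/30},\qquad H=\lfloor \Ll/T^4\rfloor,\qquad U=\Ll/\log z=\Ll^{2/5}.
\end{gather*}
A quantity is \emph{negligible} if it is $O(\exp(-c\Ll^{1/5}))$ for an absolute $c>0$, and $\approx$ denotes equality up to a negligible error. A negligible quantity remains so after multiplication by $\exp(T^{30})\Ll^{O(T^2)}$.

\subsection{Sums of periodic functions}
Let $X$ be the number of primes in $[N,2N)$. We use the Bombieri--Vinogradov theorem with the exceptional modulus removed, in the form established in the proof of \cite[Theorem 3.2]{May16}. There are an absolute $c_0>0$ and a prime $B$, with $\log_2N\ll B\le N^{1/100}$, such that
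\begin{equation}\label{eq:BV}
\sum_{\substack{d\le N^{1/3}\\ B\nmid d}}\max_{(b,d)=1}\Big|\#\{N\le p<2N: p\equiv b\bmod d\}-\frac{X}{\phi(d)}\Big|\ll N\exp(-c_0\Ll^{1/2}).
\end{equation}
(If there is no exceptional modulus, any prime in the stated range will serve.)

A prime $q\ne B$ is \emph{small} if $q\le y$, \emph{medium} if $y<q\le z$, and \emph{large} if $q>z$. Let $\Rr$ be the set of squarefree products of large primes, including $1$.

For a periodic function of $n$, let $\M$ denote its mean value. Let $\M_h$ denote its mean over those $n$ for which $n+h$ is coprime to the period. Neither depends on the period chosen, and under either one, residues to coprime moduli are independent.

Call $\Phi\colon\mathbf Z\to[0,1]$ \emph{local} if there are an integer $W\le\exp(T^{26})$ composed of small primes and a set $\Uu$ of at most $T^2$ integers, such that $\Phi(n)$ is determined by $n\bmod W$ and by which of the classes
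\begin{equation}\label{eq:classes}
-u\bmod q^v\qquad(u\in\Uu,\ q\text{ medium},\ v\in\{1,2\})
\end{equation}
contain $n$. Call a real function $\Psi$ \emph{short} if
\[ \Psi(n)=\sum_{\substack{d\in\Rr\\ d\le N^{1/4}}}\ \sum_{b\bmod d}c_{d,b}\one_{n\equiv b\bmod d},\qquad\text{where}\quad\sum_{b\bmod d}|c_{d,b}|\le\Ll^{T^2}T^{2\omega(d)}. \]

\begin{lem}\label{lem:transfer}
If $\Phi$ is local, $\Psi$ is short, and $h\in[H]$, then
\[ \frac1N\sum_{N\le n<2N}\Phi(n)\Psi(n)\approx\M[\Phi]\M[\Psi],\qquad
\frac1X\sum_{\substack{N\le n<2N\\ n+h\text{ prime}}}\Phi(n)\Psi(n)\approx\M_h[\Phi]\M_h[\Psi]. \]
In the first estimate, $\Phi$ may also depend on $n\bmod B$.
\end{lem}

\begin{proof}
Let $\mathcal C(n)$ be the set of distinct classes \eqref{eq:classes} containing $n$, and let $s=s(n)$ be its size. Within each class modulo $W$, regard $\Phi$ as a function of $\mathcal C(n)$, extended by zero to sets that do not occur. M\"obius inversion gives $\Phi(n)=\sum_{\mathcal V\subset\mathcal C(n)}\hat\Phi(\mathcal V)$, with $|\hat\Phi(\mathcal V)|\le2^{|\mathcal V|}$. Let $J=\lceil\Ll^{3/10}\rceil$, and let $\Phi_0$ be the part of this sum with $|\mathcal V|<J$. Then $\Phi=\Phi_0$ if $s<J$, and otherwise
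\[ |\Phi-\Phi_0|\le1+\sum_{j<J}2^j\binom sj\le\sum_{j\le J}2^j\binom Jj\binom sJ=3^J\binom sJ. \]
Form $\Psi^+$ by replacing each $c_{d,b}$ with $|c_{d,b}|$. Then $\Phi\Psi$ lies between the two functions
\[ \Theta^\pm=\Phi_0\Psi\pm3^J\binom sJ\Psi^+. \]

Each $\Theta^\pm$ is a linear combination of indicators of residue classes. The moduli are prime to $B$ and at most $Wz^{2J}N^{1/4}\le N^{1/3}$. Each modulus has at most $\Ll^{2/5}$ large and at most $J$ medium prime factors. So the coefficients attached to any one modulus have total absolute value
\[ \ll W\cdot3^J(2JT^2+1)^J\cdot\Ll^{T^2}T^{2\Ll^{2/5}}\le\exp(\Ll^{0.45}). \]
By \eqref{eq:BV}, the sum of $\Theta^\pm(n)/X$ over $N\le n<2N$ with $n+h$ prime is $\approx\M_h[\Theta^\pm]$. Here we used that nonreduced classes contain no primes of this size, and that shifting the interval by $h$ changes each count by $O(H)$.

Next, $3^J\binom sJ\le3^{-J}10^s$, and
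\[ \M_h[10^s\Psi^+]\le\Ll^{T^2}\prod_{q\le N}\Big(1+\frac{100T^2}{q-1}\Big)\le\Ll^{O(T^2)}. \]
Hence $\M_h[\Theta^\pm]\approx\M_h[\Phi\Psi]=\M_h[\Phi]\M_h[\Psi]$, which proves the second estimate.

The first is proved in the same way, counting the integers in each class with error $O(1)$. Replacing $W$ by $WB$ leaves the truncation error unchanged, and the total counting error is still $O(N^{1/2})$.
\end{proof}

\subsection{The sieve weights}
For $r\in\Rr$, put
\[ \psi_r(m)=\frac1{\phi(r)}\sum_{d\mid(r,m)}\mu(d)d=\prod_{q\mid r}\psi_q(m). \]
Thus $\psi_q(m)=-1$ if $q\mid m$, and $\psi_q(m)=1/(q-1)$ otherwise. Let $h_1,\dots,h_\ell\in[H]$ be distinct, with $\ell\le T+1$. Let $Y\colon\Rr^\ell\to[-\Ll^2,\Ll^2]$ be supported on $r_1\cdots r_\ell\le R^3$, and define
\[ Z_Y(n)=\sum_{\rr}Y(\rr)\prod_{i=1}^\ell\psi_{r_i}(n+h_i),\qquad \|Y\|^2=\sum_\rr\frac{Y(\rr)^2}{\phi(r_1)\cdots\phi(r_\ell)}. \]

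Write $G(u)=\sum_{r\in\Rr,\,r\le u}1/\phi(r)$. For $1\le u\le N$ and $v\ge z$, we have
\begin{equation}\label{eq:G}
\frac{\log u}{\log z}\ll G(u)\ll1+\frac{\log u}{\log z},\qquad \sum_{\substack{r\in\Rr\\ u/v\le r\le u}}\frac1{\phi(r)}\ll\frac{\log v}{\log z}.
\end{equation}
The lower bound follows from the classical inequality $\sum_{r\le u,\,(r,m)=1}\mu^2(r)/\phi(r)\ge\frac{\phi(m)}m\log u$. The upper bounds follow by partial summation, since $r/\phi(r)\le2$ here and $\Rr$ has $O(t/\log z)$ elements in $(1,t]$. See \cite[Chapter 3]{MV} for these sieve estimates.

Expanding the $\psi_{r_i}$ gives
\begin{equation}\label{eq:lambda}
Z_Y(n)=\sum_{\substack{d_i\in\Rr,\ d_i\mid n+h_i\ \forall i\\ d_1\cdots d_\ell\le R^3}}\lambda_{d_1,\dots,d_\ell},\qquad|\lambda_{d_1,\dots,d_\ell}|\le(2G(R^3))^\ell\max|Y|.
\end{equation}
A large prime divides at most one $n+h_i$. So $Z_Y^2$ is short, with moduli $d\le R^6$ and $\sum_b|c_{d,b}|\le\Ll^{2\ell+4}(3\ell)^{\omega(d)}$. It remains short after multiplication by one or two factors of the form
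\begin{equation}\label{eq:factor}
c'+\sum_{\substack{q\le z_2\\ q\text{ large}}}\ \sum_{b\bmod q}c'_{q,b}\one_{n\equiv b\bmod q},\qquad|c'|\le\Ll,\quad\sum_b|c'_{q,b}|\le2,
\end{equation}
since each such factor multiplies the coefficient bound by at most $\Ll+4\omega(d)\le5\Ll$.

\begin{lem}\label{lem:orth}
We have $\M[Z_Y^2]\approx\|Y\|^2$. Also $\M_h[Z_Y^2]\approx\|Y\|^2$ for $h\in[H]\setminus\{h_1,\dots,h_\ell\}$.
\end{lem}

\begin{proof}
For $I,I'\subset[\ell]$, let $E_q(I,I')$ be the relevant mean of $\prod_{i\in I}\psi_q(n+h_i)\prod_{i\in I'}\psi_q(n+h_i)$. The mean of $Z_Y^2$ is
\[ \sum_{\rr,\rr'}Y(\rr)Y(\rr')\prod_qE_q\big(\{i:q\mid r_i\},\{i:q\mid r_i'\}\big), \]
where $q$ runs over the large primes up to $R^3$. Replacing $E_q$ by $E_q^*(I,I')=\one_{I=I'}(q-1)^{-|I|}$ turns this into $\|Y\|^2$.

Let $s=|I\cup I'|$. If $s=0$ then $E_q=E_q^*$, and if $s=1$ then direct calculation gives $E_q-E_q^*\ll q^{-2}$. If $s\ge2$, both $|E_q|$ and $E_q^*$ are at most $(s+1)(q-1)^{-s}$, because the events $q\mid n+h_i$ are disjoint and have probability at most $1/(q-1)$. There are at most $(3\ell)^s$ pairs $I,I'$ for each $s$. Therefore
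\[ \sum_{I,I'}|E_q-E_q^*|\ll\frac{\ell^2}{q^2},\qquad\text{while}\qquad\sum_{I,I'}E_q^*=\Big(\frac q{q-1}\Big)^\ell. \]
The error made in the replacement is thus at most
\[ \Ll^4\prod_q\Big(\frac q{q-1}\Big)^\ell\cdot\Big(\prod_q\big(1+O(\ell^2/q^2)\big)-1\Big)\ll\frac{\ell^2\Ll^{\ell+4}}z, \]
which is negligible.
\end{proof}

We now make a choice of the shape used in \cite{May15}. For $3\le\kappa\le U$, put
\[ g(r)=\Big(1+\kappa\frac{\log r}{\log R}\Big)^{-1},\qquad G_j=\sum_{r\in\Rr,\ r\le R}\frac{g(r)^j}{\phi(r)}. \]
Since $g$ is decreasing, \eqref{eq:G} and partial summation give
\[ G_1\asymp U\frac{\log\kappa}\kappa,\qquad G_2\asymp\frac U\kappa. \]
The terms with $r\le R^{1/2}$ already supply the lower bound for $G_1$.

Let $r_1,\dots,r_k$ be independent, each equal to $r\in\Rr\cap[1,R]$ with probability $g(r)^2/(G_2\phi(r))$. The mean of $\log r_i/\log R$ is at most $G_1/(\kappa G_2)\ll(\log\kappa)/\kappa$. We take $\kappa=C_0k\log k$, with the absolute constant $C_0$ so large that this mean is at most $1/(4k)$. By Markov's inequality,
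\begin{equation}\label{eq:half}
r_1\cdots r_k\le R^{1/2}\quad\text{with probability at least }1/2.
\end{equation}

Define $F(\rr)=g(r_1)\cdots g(r_k)$ if $r_1\cdots r_k\le R$, and $F(\rr)=0$ otherwise. Let $F^{(i)}=\sum_{r_i}F/\phi(r_i)$ and, for $i\ne j$, let $F^{(i,j)}=\sum_{r_j}F^{(i)}/\phi(r_j)$. These are functions of the remaining variables.

\begin{lem}\label{lem:weights}
We have $\frac12\le\frac12G_2^k\le\|F\|^2\le G_2^k$ and
\begin{equation}\label{eq:norms}
\|F^{(i)}\|^2\gg\frac{U\log k}k\|F\|^2,\qquad\|F^{(i,j)}\|^2\ll\Big(\frac{U\log k}k\Big)^2\|F\|^2.
\end{equation}
Moreover, for each large prime $q\le z_2$,
\begin{equation}\label{eq:rough}
\M[\one_{q\mid n+h_i}Z_F^2]\ll\frac{\kappa\log q}{q\Ll}\|F\|^2.
\end{equation}
\end{lem}

\begin{proof}
The bounds for $\|F\|^2$ follow from \eqref{eq:half}, as does $\|F^{(i)}\|^2\gg G_1^2G_2^{k-1}$. Trivially $\|F^{(i,j)}\|^2\le G_1^4G_2^{k-2}$. Since $G_1^2/G_2\asymp U(\log k)/k$, we obtain \eqref{eq:norms}.

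If $q\mid n+h_i$, then $\psi_q(n+h_i)=-1$ and $\psi_q(n+h_j)=1/(q-1)$ for $j\ne i$. For such $n$ we therefore have $Z_F=Z_Y$, where $Y$ is supported on tuples prime to $q$ with product at most $R$, and on these
\[ Y(\rr)=F(\rr)-F(r_1,\dots,qr_i,\dots,r_k)+O(k/q). \]
As $Z_Y$ has period prime to $q$, the left side of \eqref{eq:rough} equals $\M[Z_Y^2]/q$.

Fix the $r_j$ with $j\ne i$. Then $F(\rr)=g_0(r_i)\prod_{j\ne i}g(r_j)$, where $g_0\colon[1,\infty)\to[0,1]$ is nonincreasing and vanishes beyond $R$. We have
\[ (g_0(r)-g_0(qr))^2\le g_0(r)-g_0(qr)=\int_0^1\one_{g_0(qr)\le t<g_0(r)}\,dt. \]
For each $t$, the integrand is supported on $r$ in an interval $[u/q,u]$ with $u\le R$. So \eqref{eq:G} gives
\[ \|Y\|^2\ll G_2^{k-1}\frac{\log q}{\log z}\ll\frac{\kappa\log q}\Ll\|F\|^2, \]
the term $O(k/q)$ contributing negligibly. Now apply Lemma \ref{lem:orth}.
\end{proof}

For upper bounds we use Selberg's weight $\Xi_u(m)=G(u)^{-1}\sum_{r\in\Rr,\,r\le u}\psi_r(m)$. It equals $1$ if $m$ has no large prime factor up to $u$. Multiplying $Z_Y(n)$ by $\Xi_u(n+h)$, for a new shift $h$, adds a variable to $Y$ and divides $\|Y\|^2$ by $G(u)$.

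\section{Proof of Proposition \ref{prop:main}}\label{sec:proof}

\subsection{Small primes and the functions $\phi$ and $\sigma$}

\subsubsection*{Choice of the tuples}
Let $Q$ be the product of the primes up to $|A|+1$; these are all small. Fix an integer $u_0\notin A$ prime to $Q$. Then fix $v\ge1$ so that no $u_0-a$, with $a\in A$, is divisible by the $v$th power of a prime factor of $Q$. Put $w_a=\gcd(u_0-a,Q^v)$. Let $W_0$ be $Q^v$ times the product of the small primes in $(|A|+1,T^{10}]$.

Call $u$ \emph{clean} if $u\equiv u_0\bmod Q^v$ and $u\prod_{a\in A}(u-a)$ is prime to $W_0/Q^v$. A clean $u$ is prime to $W_0$, and the part of $u-a$ composed of primes dividing $W_0$ is $w_a$. Clean integers have density $\gg_A(\log T)^{-|A|-1}$, which exceeds $1/T$. By averaging, we may fix $\nu_0$ so that $\nu_0+h$ is clean for at least $H/T$ values $h\in[H]$. If $B\le T^3$, we retain only those in the most popular class modulo $B$. In either case we are left with a set $\mathcal G$ of at least $H/T^4$ values.

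Choose distinct primes $q_{i,a}\in(T^{10},2T^{10}]\setminus\{B\}$, for $i\in[k]$ and $a\in A$, so that
\begin{equation}\label{eq:markers}
q_{i,a}>q_{j,a}\quad\text{whenever}\quad\gamma_a(i)<\gamma_a(j).
\end{equation}
Call $\Hh=\{h_1<\dots<h_k\}\subset\mathcal G$ \emph{suitable} if the $k(|A|+1)$ numbers $h_i-a$, with $i\in[k]$ and $a\in A\cup\{0\}$, are pairwise incongruent modulo each of the chosen primes. Let $\Uu$ be the set of these numbers, so that $|\Uu|<T^2$.

If the elements of $\Hh$ are selected one at a time, each step must avoid at most $T^5$ residue classes. Each class has at most $2H/T^{10}$ members in $[H]$, so at least $H/(2T^4)$ options remain. Hence the number of suitable sets is at least
\begin{equation}\label{eq:tuples}
\frac1{k!}\Big(\frac H{2T^4}\Big)^k\ge\Ll^k\exp(-T^2).
\end{equation}

\subsubsection*{Choice of the residue class}
Fix a suitable $\Hh$, and write $m_{i,a}=n+h_i-a$ for $a\in A$. Let $W$ be $W_0$ times the product of $q^2$ over the small primes $q>T^{10}$. Then $W\le\exp(T^{26})$. Choose $\nu\bmod W$ so that
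\begin{itemize}
\item $\nu\equiv\nu_0\bmod W_0$;
\item $\nu+h_i-a\equiv q_{i,a}\bmod q_{i,a}^2$ for all $i\in[k]$ and $a\in A$;
\item no other small prime $q>T^{10}$ divides $\prod_{u\in\Uu}(\nu+u)$.
\end{itemize}
Suppose that $n\equiv\nu\bmod W$. By suitability, no small prime divides any $n+h_i$, and the part of $m_{i,a}$ composed of small primes is exactly $w_aq_{i,a}$.

\subsection{Medium primes and the functions $\omega$ and $\tau$}
Put $D=T^4\sqrt{\log_2N}$. Let $\Ee$ be the set of $n\equiv\nu\bmod W$ such that, for all $i\in[k]$ and $a\in A$:
\begin{enumerate}
\item[(E1)] no medium prime divides $n+h_i$;
\item[(E2)] the medium primes dividing $m_{i,a}$ do so only to the first power, and their reciprocals sum to at most $T^{-21}$;
\item[(E3)] the number of medium primes dividing $m_{i,a}$ is within $2D$ of $\frac35\log_2N+10\gamma_a(i)D$.
\end{enumerate}
The function $\one_\Ee$ is local.

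\begin{lem}\label{lem:E}
We have $\M[\one_\Ee]\ge\exp(-T^{27})(\log z)^{-k}$.
\end{lem}

\begin{proof}
Take $n$ uniformly at random modulo the period. The probability that $n\equiv\nu\bmod W$ and (E1) holds is at least
\[ \frac1W\prod_{y<q\le z}\Big(1-\frac kq\Big)\gg\exp(-T^{26})(\log z)^{-k}. \]
Condition on this event. Distinct medium primes still behave independently, and $q^j\mid m_{i,a}$ has probability at most $2/q^j$ for $j=1,2$. For $q>\Ll$, the elements of $\Uu$ are distinct modulo $q$, so the events $q\mid m_{i,a}$ are disjoint and have probability $1/(q-k)$.

Consider first the medium primes $q\le z_1$. The number dividing $m_{i,a}$ has mean $\frac15\log_2N+O(\log_3N)$ and variance $O(\log_2N)$. So it is within $D/2$ of $\frac15\log_2N$, except with probability $O(T^{-8})$. The probability that one of them divides $m_{i,a}$ twice, or that those dividing $m_{i,a}$ have reciprocal sum above $\frac12T^{-21}$, is $O(T^{21}/y)=O(T^{-4})$. With probability $1-o(1)$, none of these failures occurs for any $i,a$.

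Now consider the medium primes $q>z_1$. For these, a repeated factor or a reciprocal sum above $\frac12T^{-21}$ has negligible probability. The vector $(\one_{q\mid m_{i,a}})_{i,a}$ is within $O(T^4/q^2)$, in total variation, of a vector of independent Poisson variables of mean $1/(q-k)$. So up to a negligible error, the numbers of these primes dividing the various $m_{i,a}$ are independent Poisson variables with a common mean $\Lambda=\frac25\log_2N+O(1)$.

For integers $u\ge1$, the inequalities $u!\le e\sqrt u(u/e)^u$ and $\log t\le t-1$ give
\[ e^{-\Lambda}\frac{\Lambda^u}{u!}\ge\frac1{e\sqrt u}\exp\Big(-\frac{(u-\Lambda)^2}\Lambda\Big). \]
At least $D/2$ integers $u$ satisfy $0\le u-\Lambda-10\gamma_a(i)D\le D$, and each has $\sqrt u\le D$ and $(u-\Lambda)^2/\Lambda\ll T^{10}$. Thus all $k|A|\le T^2$ counts fall in their respective ranges with probability at least $\exp(-O(T^{12}))$. This outweighs the negligible errors. Combining the two ranges of primes proves the lemma.
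\end{proof}

\subsection{Large primes and the sample space}
Make $\Omega=\Ee\cap[N,2N)$ a probability space by giving $n$ a mass proportional to $Z_F(n)^2$. From now on, $\Prob$ and $\E$ refer to this space. By Lemmas \ref{lem:transfer} and \ref{lem:orth}, the normalizing factor is
\begin{equation}\label{eq:mass}
\Sigma=\sum_{n\in\Omega}Z_F(n)^2\sim N\,\M[\one_\Ee]\,\|F\|^2.
\end{equation}
Here and below we use that negligible errors remain negligible on division by $\M[\one_\Ee]\|F\|^2$, by Lemmas \ref{lem:weights} and \ref{lem:E}.

\begin{lem}\label{lem:primes}
Let $S(n)=\{i\in[k]:n+h_i\text{ is prime}\}$. For distinct $i,j\in[k]$,
\[ \Prob(i\in S(n))\gg\frac{\log k}k,\qquad\Prob(i,j\in S(n))\ll\Big(\frac{\log k}k\Big)^2. \]
\end{lem}

\begin{proof}
If $n+h_i$ is prime, then $Z_F(n)=Z_{F^{(i)}}(n)$. So the first probability is asymptotic to $X\,\M_{h_i}[\one_\Ee]\,\|F^{(i)}\|^2/\Sigma$. On $\Ee$, the number $n+h_i$ has no small or medium prime factor. Hence
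\[ \M_{h_i}[\one_\Ee]=\M[\one_\Ee]\prod_{q\le z,\ q\ne B}(1-1/q)^{-1}\asymp\M[\one_\Ee]\log z. \]
Since $X\log z\asymp N/U$, the first claim follows from \eqref{eq:norms}.

If $n+h_i$ and $n+h_j$ are both prime, then $Z_F(n)=Z_{F^{(i,j)}}(n)\Xi_R(n+h_i)\Xi_R(n+h_j)$. Summing the square of the right side over all of $\Omega$ bounds the second probability by $O\big(\|F^{(i,j)}\|^2/(G(R)^2\|F\|^2)\big)$. As $G(R)\gg U$, the second claim also follows from \eqref{eq:norms}.
\end{proof}

\begin{lem}\label{lem:typical}
Let $\Lambda'$ be the sum of $1/(q-k)$ over the large primes $q\le z_2$. With probability $1-o(1)$, all of the following hold.
\begin{enumerate}
\item No $n+h_i$ has a large prime factor $q\le z_2$.
\item For each $h\in[H]\setminus\Hh$, the number $n+h$ has a prime factor $q\le z_2$ other than $B$.
\item No $m_{i,a}$ is divisible by $B$.
\item For all $i,a$, the number of large primes $q\le z_2$ dividing $m_{i,a}$ is within $D$ of $\Lambda'$.
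\end{enumerate}
\end{lem}

\begin{proof}
(1) The number of large primes $q\le z_2$ dividing $n+h_i$ has the form \eqref{eq:factor}. By Lemma \ref{lem:transfer} and \eqref{eq:rough}, its expectation is $\ll\kappa\log z_2/\Ll=\kappa/T^3$. Sum over $i$, noting that $k\kappa\ll T^2\log T$.

(2) If $h\in\Uu\setminus\Hh$, then $n+h$ is divisible by some $q_{i,a}$. Suppose that $h\in[H]\setminus\Uu$. Let $\Ee_h$ be the part of $\Ee$ on which $n+h$ has no medium prime factor; its indicator is local.

To bound its mean, condition on $n\bmod W$ and on which of the classes \eqref{eq:classes} contain $n$. This determines whether $n\in\Ee$. A medium prime $q$ that divides no $n+u$ and no $h-u$, for $u\in\Uu$, then divides $n+h$ with probability at least $1/q$, independently of the other primes. On $\Ee$, the medium primes dividing some $n+u$ have reciprocal sum at most $1$. Therefore
\[ \M[\one_{\Ee_h}]\ll\M[\one_\Ee]\frac{\log y}{\log z}\prod_{u\in\Uu}\eta(h-u),\qquad\text{where }\eta(m)=\prod_{q\mid m,\ q>y}\Big(1+\frac1q\Big). \]
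By the inequality of arithmetic and geometric means, and since $(1+1/q)^{T^2}\le1+2T^2/q$ for $q>y$,
\[ \sum_{h\in[H]\setminus\Uu}\ \prod_{u\in\Uu}\eta(h-u)\le2\sum_{1\le m\le2H}\eta(m)^{T^2}\le4H\prod_{q>y}\Big(1+\frac{2T^2}{q^2}\Big)\ll H. \]
If (2) fails at $h$, then $\one_{\Ee_h}(n)\,\Xi_{z_2}(n+h)^2=1$. By Lemmas \ref{lem:transfer} and \ref{lem:orth}, the probability that (2) fails is
\[ \ll\frac{H\log y}{G(z_2)\log z}\ll\frac{H\log y}{\log z_2}\ll\frac{\log T}T. \]

(3) By Lemma \ref{lem:transfer}, each class modulo $B$ has probability $\approx1/B$. We must avoid at most $T^2$ classes if $B>T^3$. If $B\le T^3$, the $h_i$ are congruent modulo $B$, and we must avoid at most $|A|$ classes. Since $B\gg\log_2N$, the probability of failure is $o(1)$ in both cases.

(4) Fix $i,a$. For large $q\le z_2$, put
\[ \xi_q=\one_{q\mid m_{i,a}}-\frac1{q-k}\Big(1-\sum_{j=1}^k\one_{q\mid n+h_j}\Big). \]
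Under $\M$, condition on which $n+h_j$, if any, is divisible by each large prime up to $R$. This determines $Z_F$, and it leaves the $\xi_q$ independent with mean zero and variance at most $1/(q-k)$. Hence
\[ \M\Big[Z_F^2\Big(\sum_q\xi_q\Big)^2\Big]\le\Lambda'\,\M[Z_F^2]. \]
The sum $\sum_q\xi_q$ has the form \eqref{eq:factor}, so Lemma \ref{lem:transfer} gives $\E[(\sum_q\xi_q)^2]\ll\log_2N$. Thus $|\sum_q\xi_q|\le D$ except with probability $O(T^{-8})$. When (1) holds, this is the required inequality. There are at most $T^2$ pairs $i,a$, so the proof is complete.
\end{proof}

\subsection{Completion of the proof}
By Lemma \ref{lem:primes}, we have $\E|S(n)|\gg\log k$ and
\[ \E[|S(n)|^2]\le\E|S(n)|+O((\log k)^2)\ll(\E|S(n)|)^2. \]
The Paley--Zygmund inequality gives absolute constants $c_1,\delta\in(0,1]$ such that $|S(n)|\ge c_1\log k$ with probability at least $3\delta$. By Lemma \ref{lem:primes} and Markov's inequality, $S(n)$ violates the second condition in \eqref{eq:spread} with probability at most $\delta$, if the absolute constant $C_1$ is large enough. So with probability at least $\delta$, the set $S(n)$ satisfies \eqref{eq:spread} and (1)--(4) all hold.

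We next remove the weights. Under (1), each $n+h_i$ has at most $2T^3$ large prime factors, and \eqref{eq:lambda} gives $Z_F(n)^2\le\exp(O(T^4))U^{2k}$. Also $\|F\|^2\ge\exp(-T^2)U^k$. By \eqref{eq:mass} and Lemma \ref{lem:E}, the event just described contains at least
\[ N\exp(-2T^{27})(U\log z)^{-k}=N\exp(-2T^{27})\Ll^{-k} \]
integers. Discard the $O(T^2N/z)$ of them for which some $m_{i,a}$ is divisible by the square of a large prime. At least $N\exp(-T^{28})\Ll^{-k}$ remain, and we call these \emph{good for $\Hh$}.

Let $n$ be good. Then $m_{i,a}=w_aq_{i,a}m'_{i,a}$, where $m'_{i,a}$ is a squarefree product of medium and large primes. It has at most $2T^3\le D$ prime factors above $z_2$. So (E3) and (4) give
\[ \big|\omega(m'_{i,a})-\tfrac35\log_2N-\Lambda'-10\gamma_a(i)D\big|\le4D. \]
Consequently, for each $a$, both
\[ \omega(m_{i,a})=\omega(w_a)+1+\omega(m'_{i,a})\quad\text{and}\quad\tau(m_{i,a})=\tau(w_a)2^{1+\omega(m'_{i,a})} \]
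increase strictly with $\gamma_a(i)$.

The primes dividing $m'_{i,a}$ have reciprocal sum at most $T^{-21}+\Ll/z$, and $m_{i,a}=n+O(\Ll)$. Hence
\[ \sigma(m_{i,a})=n\frac{\sigma(w_a)}{w_a}\Big(1+\frac1{q_{i,a}}+O(T^{-21})\Big),\qquad
\phi(m_{i,a})=n\frac{\phi(w_a)}{w_a}\Big(1-\frac1{q_{i,a}}+O(T^{-21})\Big). \]
The numbers $1/q_{i,a}$ differ from one another by at least $\frac14T^{-20}$. By \eqref{eq:markers}, we conclude that
\[ m_{i,a}\lhd m_{j,a}\quad\text{whenever}\quad\gamma_a(i)<\gamma_a(j). \]

Finally, let $\Hh$ vary. If $n$ is good for $\Hh$, then $\Hh$ is exactly the set of $h\in[H]$ for which $n+h$ has no prime factor up to $z_2$ other than $B$. So no $n$ is good for two different sets. By \eqref{eq:tuples}, there are at least $N\exp(-T^{29})$ good integers in all. At least $N\exp(-T^{30})$ of them share the same set $S=S(n)$.

By (2), the numbers $n+h_i$ with $i\in S$ are all of the primes in $(n,n+H]$. They therefore form a string of consecutive primes of the required kind. Each string arises from at most $H$ values of $n$, and $N/H\ge\pi(x)$. This proves Proposition \ref{prop:main}. \qed

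\section{Proofs of Theorems \ref{thm:main}--\ref{thm:shifts}}

\subsection{Monotone runs}
Take $A=\{1\}$, $k=\lceil e^{K/c_1}\rceil$, $T=\max\{k,T_0(A)\}$, and $\beta_{ij}=0$. Then $T\le e^{O(K)}$. So if $c$ is small enough, the hypothesis $K\le c\log_2x$ implies that $x\ge\exp(T^{500})$. Apply Proposition \ref{prop:main} with $\gamma_1$ increasing, and again with $\gamma_1$ decreasing. Keeping the first $K$ primes of each string gives Theorem \ref{thm:main}, and also the monotone cases of Theorem \ref{thm:many}(i). \qed

\subsection{Other orderings at the shift $1$}
Again take $A=\{1\}$. Given $L\le k$, cut $[k]$ into $L$ intervals, called \emph{blocks}, each of size at most $2k/L$. Let $\beta_{ij}=1$ if $i$ and $j$ share a block, and $\beta_{ij}=0$ otherwise. Then $\sum\beta_{ij}\le k^2/L$, so \eqref{eq:spread} gives
\begin{equation}\label{eq:collide}
\#\{\text{pairs in $S$ sharing a block}\}\le\frac{C_1(\log k)^2}L\le\frac{C_1M^2}{c_1^2L}.
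\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:many}(i)]
Fix $L>16C_1/c_1^2$, and then $k\ge L$ with $c_1\log k\ge2LK$. A block holding more than $M/2$ elements of $S$ would hold more than $M^2/16$ pairs, contrary to \eqref{eq:collide}. So at least $M/2\ge LK$ elements of $S$ lie beyond the first occupied block, and some later block contains at least $K$ of them.

Let $\gamma_1$ decrease within each block and increase from block to block. The last element of $S$ before this later block, followed by the first $K-1$ elements in it, gives the permutation $(1,K,\dots,3,2)$. In the same way, some block before the last occupied one contains at least $K$ elements of $S$. Its last $K-1$ elements and their successor in $S$ give $(K-1,\dots,2,1,K)$. Replacing $\gamma_1$ by $k+1-\gamma_1$ gives the other two permutations. In each case, Proposition \ref{prop:main} supplies $\gg_K\pi(x)$ strings for every large $x$.
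\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}(ii)]
By part (i), and by enlarging $C$, we may assume that $K$ is large. Take $k=\lceil e^{K/c_1}\rceil$ and $L=\lceil C_2K\log K\rceil$, with the absolute constant $C_2$ so large that the middle term of \eqref{eq:collide} is at most $K/\log K$. The first $K$ elements of $S$ then occupy at least $K-K/\log K$ blocks.

Call a nondecreasing sequence of $K$ blocks a \emph{profile} if it has at least this many distinct terms. The number of profiles is at most
\[ \binom{L+K-1}K\le(C_3\log K)^K, \]
with $C_3$ absolute.

Rank the blocks uniformly at random. Let $\gamma_1$ follow this ranking between blocks and increase within each block. Every profile then determines a permutation of $[K]$. If the profile has $u$ distinct terms, this permutation determines their relative ranking. So it equals a given $\alpha$ with probability at most
\[ \frac1{u!}\le\frac{K^{K-u}}{K!}\le\frac{e^K}{K!}. \]

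Let $\mathcal A$ be the set of permutations of $[K]$ with positive upper density, and suppose that $|\mathcal A|<K!/(eC_3\log K)^K$. By the union bound, there is a ranking for which no profile gives a member of $\mathcal A$. For this ranking, Proposition \ref{prop:main} shows that $\sum_{\alpha\notin\mathcal A}\pi_1(x;\alpha)\gg_K\pi(x)$ for all large $x$. This contradicts the definition of $\mathcal A$.
\end{proof}

\subsection{All orderings at all but finitely many shifts}
The idea is to list the possible locations of the primes and to assign a different shift to each one.

\begin{proof}[Proof of Theorem \ref{thm:shifts}]
Let $k$ be the least power of $2$ with $c_1\log k\ge K$. The \emph{dyadic intervals} are $[k]$ and the intervals obtained from it by repeated halving. Let $\beta_{ij}$ be the number of dyadic intervals of size less than $k/K$ that contain both $i$ and $j$. Then
\[ \sum_{i<j}\beta_{ij}\le\sum_{2^t>K}2^t\cdot\frac12\Big(\frac k{2^t}\Big)^2\le\frac{k^2}K. \]
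Suppose that $S$ satisfies \eqref{eq:spread}, and let $S'$ consist of its first $K$ elements. Call a dyadic interval \emph{crowded} if it contains at least two elements of $S'$. Fewer than $2K$ dyadic intervals have size at least $k/K$. So the number of crowded intervals is at most $2K+C_1(\log k)^2/K\le C_4K$, where $C_4$ is an absolute integer.

Define the \emph{frame} of $S$ to be the list $I_1,\dots,I_K$, from left to right, of the maximal dyadic intervals containing exactly one element of $S'$. These intervals are disjoint. To specify a frame, start at $[k]$ and visit the crowded intervals in depth-first order. For each half of each one, record whether it holds no, one, or several elements of $S'$. This record determines the frame, and no complete record is an initial segment of another. Hence the sets satisfying \eqref{eq:spread} have at most $9^{C_4K}$ different frames.

Call $a\ne0$ \emph{exceptional} if some permutation $\alpha_a$ of $[K]$ has $\pi_a(x;\alpha_a)=o(\pi(x))$ as $x\to\infty$. Suppose that there are at least $9^{C_4K}$ exceptional shifts. Assign a different one to each frame, and let $A$ be the set of shifts used. If $a$ is assigned to $I_1,\dots,I_K$, choose $\gamma_a$ so that
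\[ \max\gamma_a(I_i)<\min\gamma_a(I_j)\quad\text{whenever}\quad\alpha_a(i)<\alpha_a(j). \]
Now apply Proposition \ref{prop:main}; its constants $c_1$ and $C_1$ do not depend on $A$. Whichever set $S$ it produces, the first $K$ primes of each string realize $\alpha_a$ at the shift $a$ assigned to the frame of $S$. So $\sum_{a\in A}\pi_a(x;\alpha_a)\gg_{A,K}\pi(x)$ for all large $x$, a contradiction.
\end{proof}

\section{A limitation of the method}
The primes were detected only through \eqref{eq:BV} and the estimate $X\asymp N/\log N$. Our proofs therefore apply to the consecutive elements of any set of primes with these two properties. In that generality, the answer to the Question is no.

\begin{prop}\label{prop:barrier}
Let $f$ be a real-valued arithmetic function. There is a set $\mathcal P'$ of primes such that
\begin{equation}\label{eq:halfprimes}
\#\{p\in\mathcal P':p\le x,\ p\equiv b\bmod d\}=\tfrac12\pi(x;d,b)+O\big(\sqrt{(x/d)\log x}\big)
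\end{equation}
uniformly for $x\ge2$, $1\le d\le x$, and all $b$, but no nine consecutive elements $P_1<\dots<P_9$ of $\mathcal P'$ satisfy the alternating inequalities
\[ f(P_1-1)<f(P_2-1)>f(P_3-1)<\dots>f(P_9-1). \]
\end{prop}

\begin{proof}
Cut the primes into consecutive groups of ten, and each group into two halves of five. By the Erd\H os--Szekeres theorem, each half contains a triple on which $f(p-1)$ is weakly monotone; fix one. In the first half, color the triple red and the other two primes blue. In the second half, do the opposite. Each color class of the group now has five elements, among which three adjacent ones form a weakly monotone triple.

Form $\mathcal P'$ by choosing one color class from each group, using independent fair coins. Any nine consecutive elements of $\mathcal P'$ include an entire chosen class, so they do not alternate.

The error in \eqref{eq:halfprimes} is a sum of at most $2x/d$ independent variables of mean zero, each bounded by $5$. By Hoeffding's inequality, it exceeds a sufficiently large constant times $\sqrt{(x/d)\log x}$ with probability at most $x^{-4}$. There are at most $x^2$ classes $b\bmod d$ for each integer $x\ge2$, and $\sum_{x\ge2}x^{-2}<1$. So some outcome satisfies \eqref{eq:halfprimes} throughout.
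\end{proof}

For fixed $\theta<1$, the errors in \eqref{eq:halfprimes} sum to $O(x^{(1+\theta)/2}\sqrt{\log x})$ over $d\le x^\theta$. Thus $\mathcal P'$ inherits \eqref{eq:BV}, and it satisfies the Elliott--Halberstam conjecture if the primes do. A proof that every ordering of length nine occurs, even just infinitely often, must use a property of the primes that $\mathcal P'$ lacks.

\end{document}
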